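\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\DeclareMathOperator{\BDO}{BDO}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
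\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On Operators Which Are Band-Dominated in Some Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the Hilbert space operators which are band-dominated with respect to some orthonormal basis indexed by $\Zb$, and those which are norm limits of band matrices. Both criteria are free of bases and apply to families of operators. They show, for instance, that every essentially normal operator is band-dominated in a suitable basis. We also extend Seidel's theorem on semi-Fredholm band-dominated operators to $\Zb^N$ and deduce that each additional dimension admits new operators.
\end{abstract}

\section{Introduction}
We ask which bounded operators on a separable infinite-dimensional Hilbert space $H$ become band-dominated once a suitable orthonormal basis is chosen. This is a question about the scope of the limit operator method, since its Fredholm criteria \cite{RRS, LiSe} and its index formula \cite{RRR} apply as soon as such a basis exists. For normal operators the Weyl--von Neumann--Berg theorem supplies one. In the other direction, Seidel \cite[Theorem 4.3]{Se} proved that every semi-Fredholm band-dominated operator on $l^p(\Zb,\Cb^d)$ is Fredholm. His conclusion does not refer to a basis, so it is an obstruction. Our aim is to find all obstructions in the Hilbert space case.

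Let $X$ be $\Zb^N$ or $\Nb^N$, where $\Nb=\{0,1,\ldots\}$. A bounded operator on $l^2(X)$ is a band operator if its matrix entries $a_{xy}$ vanish whenever $|x-y|$ exceeds some constant. The norm closure of these operators is the $C^*$-algebra $\BDO(X)$ of band-dominated operators. A \emph{band basis over $X$} for a set of operators on $H$ is an orthonormal basis $(e_x)_{x\in X}$ in which all of them are band-dominated.

To a countable set of operators we attach the $C^*$-algebra $\Af$ generated by this set, the identity and the ideal $\Kc$ of compact operators, and we put
\[\Bf:=\Af/\Kc.\]
The set and the algebra $\Af$ have the same band bases. Throughout, $\Af$ may therefore be any separable $C^*$-subalgebra of $\Lc(H)$ which contains $I$ and $\Kc$. We obtain the following answers.
\begin{itemize}
\item Finitely many operators can be approximated in norm by band matrices, in a common basis which may depend on the accuracy, if and only if $\Af$ is exact and $\Bf$ is quasidiagonal. Finite rank perturbations of banded block Toeplitz matrices then suffice (Theorem \ref{TLimit}).
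\item $\Af$ has a band basis over $\Zb$ if and only if it is exact and its class in $K$-homology is the sum of a class induced by an embedding of $\Bf$ into an AF-algebra and a class from a quotient of $\Bf$ which embeds into a simple unital AF-algebra (Theorem \ref{TMain}). Thus there is a band basis for every essentially normal operator, and a common one for all classical pseudodifferential operators of order zero on a closed manifold. The criterion also uncovers an index obstruction which norm approximation does not detect.
\item A semi-Fredholm operator in $\BDO(\Zb^N)$ is invertible modulo operators carried by sets of codimension one (Theorem \ref{TThin}). This leads to a necessary and to a sufficient condition for band bases over $\Zb^N$, and the corresponding classes increase strictly with $N$. For $N\geq2$ our two conditions do not coincide, so we claim a complete criterion only for $\Zb$.
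\end{itemize}

Operators which have an exact band matrix in some basis were studied by Fong and Wu \cite{FW}. The closest earlier work concerns Herrero's problem of describing the norm limits of block diagonal operators with blocks of bounded size. After Szarek's counterexample \cite{Sz} and Voiculescu's observation that exactness is necessary, it was solved by Dadarlat \cite{Da} and Brown \cite{Br}. All Fredholm indices vanish in that setting, whereas our main task is to accommodate an arbitrary $K$-homology class. Models built from weighted shifts were used for essentially normal operators by Berg and Davidson \cite{BD}. The link between dynamics on $\Zb$ and AF-algebras is due to Pimsner \cite{Pi}, and our way of enlarging ideals to AF-algebras follows Spielberg \cite{Sp} and Brown and Dadarlat \cite{BrDa}. If no geometry is prescribed, Nishikawa \cite{Ni} has recently embedded every separable quasidiagonal $C^*$-algebra into the universal uniform Roe algebra.

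Section \ref{SExt} collects the known results which we use, and Section \ref{SAux} provides the basic constructions of band bases. Norm limits are treated in Section \ref{SLimit}, the main theorem is proved in Section \ref{SMain}, and Section \ref{SHigher} deals with $\Zb^N$.

\section{Extensions and AF-algebras}\label{SExt}
Hilbert spaces are separable, homomorphisms are $*$-homomorphisms, and ideals are closed. We write $\Cc(H)=\Lc(H)/\Kc$, $\Tc$ for the Toeplitz algebra on $l^2(\Nb)$, and $\Uc$ for the universal UHF-algebra. A representation is called \emph{ample} if it is unital and faithful and its range contains no nonzero compact operator.

\subparagraph{Exactness and quasidiagonality}
We refer to \cite{BO}. A $C^*$-algebra $A\subset\Lc(H)$ is exact if and only if its inclusion map is a pointwise norm limit of completely positive contractions which factor through matrix algebras. Nuclear algebras, among them $\BDO(X)$, are exact, and exactness passes to subalgebras and quotients. A separable algebra is quasidiagonal if it admits completely positive contractions into matrix algebras which are asymptotically multiplicative and asymptotically isometric. Subalgebras of AF-algebras, called AF-embeddable, have both properties.

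\subparagraph{Extensions}
We refer to \cite{Bl}. Let $B$ be separable and unital, let $F$ be separable and nuclear, and let $H_F=F\otimes H$ be the standard Hilbert module. Operators on $H$ also act on $H_F$, and the elements of $F\otimes\Kc$ are called compact. An extension of $B$ is a homomorphism $\tau:B\to\Lc(H_F)/(F\otimes\Kc)$. It is \emph{liftable} if it has a completely positive lifting, and then it has a class $[\tau]\in KK^1(B,F)$. Direct sums correspond to sums of classes. Every element of $K^1(B):=KK^1(B,\Cb)$ is the class of an injective unital extension.
\begin{enumerate}
\item[(E1)] If $A$ is separable and exact and a homomorphism $A\to\Lc(H_F)$ maps the ideal $J$ to compact operators, then the induced extension of $A/J$ is liftable. Indeed, it is locally liftable because $A$ is locally reflexive \cite[Chapter 9]{BO}, and for the nuclear ideal $F\otimes\Kc$ this suffices by \cite{EH}.

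In particular, an exact algebra $\Af$ has a class $[\Af]\in K^1(\Bf)$, and all homomorphisms $B\to\BDO(X)/\Kc$ are liftable.
\item[(E2)] (Voiculescu, Kasparov \cite{Ka}) If $\gamma$ is an ample representation of $B$ and $\sigma$ is a unital representation on a countably generated Hilbert $F$-module, then $\sigma\oplus\gamma$ is unitarily equivalent to $\gamma$ modulo compact operators. For $F=\Cb$ one may replace $\gamma$ by any injective unital extension.
\item[(E3)] Consequently, if $\tau_1,\tau_2$ are liftable unital extensions with the same class, then $\tau_1\oplus\gamma$ and $\tau_2\oplus\gamma$ are conjugate by an operator which is unitary modulo compact operators. If $F=\Cb$ and the $\tau_i$ are injective, the summand $\gamma$ can be dropped.
\item[(E4)] A Cuntz pair $(\rho,\rho')$ consists of homomorphisms $B\to\Lc(H_F)$ whose difference takes compact values. If $\gamma$ is ample, every element of $KK(B,F)$ is the class of a Cuntz pair $(\rho,\gamma\oplus0)$, where $0$ acts on a second copy of $H$ (\cite{Th}, together with (E2)).
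\item[(E5)] (Dadarlat, Eilers \cite[Section 3]{DE}) If a unital Cuntz pair $(\rho,\rho')$ has class zero and $\gamma$ is ample, then there are unitaries $u_n\in I+F\otimes\Kc$ such that $u_n(\rho\oplus\gamma)(b)u_n^*\to(\rho'\oplus\gamma)(b)$ for all $b\in B$.
\item[(E6)] If $B$ satisfies the universal coefficient theorem (UCT), then every graded homomorphism $K_*(B)\to K_*(F)$ comes from $KK(B,F)$, and there is a natural exact sequence
\[0\to\Ext(K_0(B),\Zb)\to K^1(B)\xrightarrow{\ \ind\ }\Hom(K_1(B),\Zb)\to0.\]
Here $\ind$ is given by Fredholm indices.
\end{enumerate}
Suppose that $B\subset M$ and that $\Gamma$ is a faithful representation of the separable algebra $M$ with no nonzero compact operator in its range. Then $F\otimes\Kc+\Gamma(M)$ is a split extension of $M$. Its identity map and its retraction onto $\Gamma(M)$ form a Cuntz pair, whose class we denote by $\nu$. Every Cuntz pair $(\rho,\Gamma|_B)$ maps $B$ into this split extension, and
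\begin{equation}\label{ENu}
\rho^*\nu=[\rho,\Gamma|_B]\quad\text{in }KK(B,F).
\end{equation}

\subparagraph{AF-algebras and A$\Tb$-algebras}
An extension of an AF-algebra by an AF-algebra is AF \cite[Theorem III.6.3]{Dav}. An embedding of a unital algebra into an AF-algebra can be made unital by passing to a corner. An A$\Tb$-algebra is an inductive limit of a sequence of finite direct sums of matrix algebras over $C(\Tb)$; it satisfies the UCT and has torsion-free $K$-groups.
\begin{enumerate}
\item[(A1)] (Lin, R\o rdam \cite{LR}) An extension of one A$\Tb$-algebra of real rank zero by another is again such an algebra if both boundary maps in $K$-theory vanish.
\item[(A2)] (Elliott \cite[Section 7]{El}) Let $C,Z$ be unital A$\Tb$-algebras of real rank zero, with $Z$ simple. A graded homomorphism $K_*(C)\to K_*(Z)$ which preserves the class of the unit, and which maps the classes of nonzero projections to nonzero positive elements, is induced by a unital embedding.
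\item[(A3)] (Putnam \cite{Pu}; Herman, Putnam, Skau \cite{HPS}) For a minimal homeomorphism of the Cantor set $Y$, the algebra $C(Y)\rtimes\Zb$ is a simple A$\Tb$-algebra of real rank zero, and the canonical unitary generates $K_1\cong\Zb$. Every countable dense subgroup of $\Rb$ containing $1$ occurs as its ordered $K_0$-group, with unit $1$.
\item[(A4)] (Pimsner \cite{Pi}) For a compact metrizable space $\Omega$, a crossed product $C(\Omega)\rtimes\Zb$ is AF-embeddable if all its isometries are unitary.
\item[(A5)] (Schafhauser \cite[Theorem A]{Sch}) A separable nuclear algebra which satisfies the UCT and has a faithful tracial state embeds into a simple unital AF-algebra.
\end{enumerate}

\section{Some auxiliary results on band bases}\label{SAux}
We first show that the existence of a band basis depends only on $\Bf$ and $[\Af]$.

\begin{prop}\label{PClass}
\begin{enumerate}
\item[(a)] $\Af$ has a band basis over $\Zb^N$ if and only if it has one over $\Nb^N$.
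\item[(b)] This is the case if $\Af$ is exact and $[\Af]=[\tau]$ for an injective unital homomorphism $\tau:\Bf\to\BDO(\Nb^N)/\Kc$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Enumerating $\Zb$ as $0,-1,1,-2,\ldots$ in each coordinate gives a Lipschitz bijection $\Zb^N\to\Nb^N$, which carries band operators to band operators. Conversely, let $\Af\subset\BDO(\Nb^N)$. A diagonal argument yields points $h_n=(m_n,\ldots,m_n)$, $m_n\to\infty$, such that the entries $a_{x+h_n,y+h_n}$ converge for all $a\in\Af$ and $x,y\in\Zb^N$. The resulting limit operators form a unital representation of $\Af$ in $\BDO(\Zb^N)$ which vanishes on $\Kc$. By the above enumeration we can place one copy of it on each of the other $2^N-1$ orthants of $\Zb^N$. By (E2) this changes the given representation only by a unitary equivalence and by compact operators.

(b) By (E3), $\tau$ is conjugate to the inclusion $\Bf\subset\Cc(H)$ by an operator $w:H\to l^2(\Nb^N)$ which is unitary modulo $\Kc$. The isometry which shifts along one coordinate axis and fixes all other basis vectors is a band operator of index $-1$. Multiplying $w$ by a power of it or of its adjoint, we obtain a compact perturbation of a unitary $U$. Then $U\Af U^*\subset\BDO(\Nb^N)$.
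\end{proof}

\begin{defn}
For a separable unital $C^*$-algebra $B$, let $\Ec(B)\subset K^1(B)$ be the set of classes of unital homomorphisms $B\to\BDO(\Nb)/\Kc$.
\end{defn}
Interleaving two copies of $\Nb$ shows that the direct sum of two such homomorphisms is again one. So $\Ec(B)$ is closed under addition. Clearly $\phi^*\Ec(B')\subset\Ec(B)$ for every unital homomorphism $\phi:B\to B'$.

\begin{prop}\label{PAF}
Every AF-algebra $D\subset\Lc(H)$ has a band basis over $\Nb$. For a unital AF-algebra $D$, every class in $K^1(D)$ is represented by an injective unital homomorphism $D\to\BDO(\Nb)/\Kc$.
\end{prop}
\begin{proof}
We may assume $I\in D$ and write $D=\overline{\bigcup D_n}$ with increasing finite-dimensional subalgebras containing $I$. Choose increasing finite rank projections $R_n\to I$ such that $R_n$ commutes with $D_n$. Then $H_n=(R_{n+1}-R_n)H$ reduces $D_n$. Split $H_n$ into irreducible $D_n$-modules, each of these into irreducible $D_{n-1}$-modules, and so on down to $D_1$. Choose orthonormal bases of the last pieces and order them lexicographically. Now list a basis of $R_1H$, followed by these bases of $H_1,H_2,\ldots$ Every element of $D_k$ becomes block diagonal, with one block $R_kH$ and all further blocks of size at most $\dim D_k$. So it is a band matrix.

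For the second assertion, represent the class by an injective unital extension. The preimage of its range in $\Lc(H)$ is AF, and the first assertion applies.
\end{proof}

The next result represents an arbitrary class by Toeplitz operators. For a continuous function $f:\Tb\to\Lc(H_F)$, let $T(f)$ be the Toeplitz operator on $l^2(\Nb)\otimes H_F$ with symbol $f$. The map $T$ is multiplicative modulo compact operators on the symbols in $C(\Tb)\otimes F\otimes\Kc+\Lc(H)$.

\begin{prop}\label{PToep}
Let $\gamma$ be an ample representation of a separable unital algebra $B$, let $F$ be a unital AF-algebra, and let $x\in KK^1(B,F)$. There is a unital homomorphism $\rho:B\to C(\Tb)\otimes F\otimes\Kc+\gamma(B)$ such that
\[\rho(b)-\gamma(b)\in C_0(\Tb\setminus\{1\})\otimes F\otimes\Kc\quad(b\in B)\]
and such that the extension $T\rho$, given by $b\mapsto T(\rho(b))$, is injective and has class $x$.
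\end{prop}
\begin{proof}
Put $SF=C_0(\Tb\setminus\{1\})\otimes F$ and $\Gamma=\gamma\oplus0$. By Bott periodicity, the Kasparov product with the Toeplitz class $t\in KK^1(SF,F)$ is an isomorphism $KK(B,SF)\to KK^1(B,F)$. So (E4) gives a Cuntz pair with $[\rho,\Gamma]\otimes t=x$. The extension of $SF\otimes\Kc+\Gamma(B)$ defined by $T$ has class $t$ on the ideal and class zero on $\Gamma(B)$. By split exactness its class is $\nu\otimes t$. Hence $[T\rho]=x$ by \eqref{ENu}.

It remains to make $\rho$ unital. Put $P=\Gamma(1)$. The function $\rho(1)$ is a loop of projections in $P+F\otimes\Kc$, based at $P$. Its value at $e^{is}$ can be written as $u_sPu_s^*$ with a path of unitaries $u_s\in I+F\otimes\Kc$, $0\leq s\leq2\pi$, $u_0=I$. The unitaries in $I+F\otimes\Kc$ which commute with $P$ form a connected group, because $F$ is AF, and $u_{2\pi}$ belongs to it. We can thus arrange $u_{2\pi}=I$. Conjugation by this loop preserves the class and gives $\rho(1)=P$, after which we discard the zero summand. Finally, $T\rho$ is injective since $T(\rho(b))\in\gamma(b)+\Tc\otimes F\otimes\Kc$ and $\gamma$ is ample.
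\end{proof}
These properties persist if we \emph{double} the pair, that is, replace $(\rho,\gamma)$ by $(\rho\oplus\gamma,\gamma\oplus\gamma)$.

We close with the structure of the Calkin image on the half line. Let $u\in\BDO(\Nb)/\Kc$ be the coset of the unilateral shift.

\begin{prop}\label{PCorona}
Every separable subalgebra of $\BDO(\Nb)/\Kc$ lies in a subalgebra $C\cong C(\Omega)\rtimes\Zb$, where $\Omega$ is compact and metrizable and $u$ is the canonical unitary. The algebra $C$ can be chosen nuclear, AF-embeddable and satisfying the UCT, with $K_0(C)$ torsion-free and $K_1(C)=\Zb[u]$.
\end{prop}
\begin{proof}
The given algebra lies in $C=C^*(C(\Omega),u)$ for some separable unital subalgebra $C(\Omega)\subset l^\infty/c_0$ which is generated by projections and is invariant under the shift automorphism $\sigma$ and its inverse. Conjugation by the diagonal operators $(z^n)_n$, $z\in\Tb$, fixes $C(\Omega)$ and multiplies $u$ by $z$. Hence $C$ is the crossed product, so it is nuclear and satisfies the UCT. An isometry in $C$ is the coset of a semi-Fredholm operator. Extend this operator by the identity to $l^2(\Zb)$. Then \cite[Theorem 4.3]{Se} shows that the isometry is unitary, and (A4) applies.

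A $\sigma$-invariant continuous function from $\Omega$ to $\Zb$ or to $\Zb/m\Zb$ is represented by an eventually constant sequence, so it is constant. The Pimsner--Voiculescu sequence therefore gives $K_1(C)=\Zb[u]$ and $K_0(C)=C(\Omega,\Zb)/(1-\sigma)C(\Omega,\Zb)$. If $mf=(1-\sigma)g$ with $m\geq1$, then $g$ is constant modulo $m$. Writing $g=mg'+c$ with a constant $c$, we get $f=(1-\sigma)g'$. So $K_0(C)$ is torsion-free.
\end{proof}

\section{On norm limits of band matrices}\label{SLimit}
In this section the basis may depend on the accuracy. There are two independent obstructions.

\begin{ex}
The unilateral shift of infinite multiplicity is semi-Fredholm but not Fredholm, and so are all nearby operators. By \cite{Se} it is not a limit of band matrices, although $\Af$ is nuclear. On the other hand, for the two generators of the full $C^*$-algebra of the free group of rank two, taken in an ample representation, $\Bf$ is quasidiagonal but $\Af$ is not exact (see \cite{BO}).
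\end{ex}

\begin{thm}\label{TLimit}
Let $\Af$ be generated by $A_1,\ldots,A_m\in\Lc(H)$, $I$ and $\Kc$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $\epsilon>0$ there is an orthonormal basis indexed by $\Zb$ in which each $A_j$ is within $\epsilon$ of a band matrix.
\item[(ii)] $\Af$ is exact and $\Bf$ is quasidiagonal.
\item[(iii)] For every $\epsilon>0$ there are $d\geq1$ and a unitary $U:H\to l^2(\Nb,\Cb^d)$ such that each $UA_jU^*$ is within $\epsilon$ of the sum of a banded block Toeplitz matrix and a finite matrix.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). By Propositions \ref{PClass} and \ref{PCorona} there are separable nuclear algebras $\Af_n\subset\Lc(H)$, containing $I$ and $\Kc$, such that $\Af_n/\Kc$ is quasidiagonal and $\dist(A_j,\Af_n)\to0$. Then $\dist(a,\Af_n)\to0$ for all $a\in\Af$. Given a finite subset of $\Af$, approximate it in some $\Af_n$. On the approximating set, the identity of $\Af_n$ is close to a composition of completely positive contractions through a matrix algebra. The first of these maps extends to $\Lc(H)$ by Arveson's theorem, and restricting it to $\Af$ proves exactness. In the same way, the almost multiplicative and almost isometric maps from $\Af_n/\Kc$ to matrix algebras extend to $\Cc(H)$. Their restrictions show that $\Bf$ is quasidiagonal.

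(ii)$\Rightarrow$(iii). Let $b_j=A_j+\Kc$, and apply Proposition \ref{PToep} to $B=\Bf$, $F=\Cb$, $x=[\Af]$. Dadarlat's theorem \cite{Da} says that, in an ample representation of a separable exact quasidiagonal algebra, every finite set is arbitrarily close to a finite-dimensional $C^*$-subalgebra of $\Lc(H)$. So there are such a subalgebra $E\ni I$ and elements $c_j\in E$ with $\|\gamma(b_j)-c_j\|<\epsilon/3$. Since $\rho(b_j)-\gamma(b_j)\in C(\Tb)\otimes\Kc$, we find a finite rank projection $R$ commuting with $E$ and trigonometric polynomials $k_j$ with coefficients in $R\Kc R$ such that $\|\rho(b_j)-c_j-k_j\|<2\epsilon/3$. Now
\[T(c_j+k_j)=T(Rc_j+k_j)\oplus\big(I_{l^2(\Nb)}\otimes(I-R)c_j\big).\]
The second summand comes from a representation of $E$ whose multiplicities are all $0$ or $\infty$. This is an infinite multiple of a single finite-dimensional representation. Hence the operators $T(c_j+k_j)$ are simultaneously unitarily equivalent to banded block Toeplitz matrices on some $l^2(\Nb,\Cb^d)\cong l^2(\Nb)$.

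By (E3), the $A_j$ are conjugate to the $T(\rho(b_j))$ modulo $\Kc$, by one operator which is unitary modulo $\Kc$. Correct its index by a power of the scalar shift or of its adjoint. Conjugation by this shift preserves the $d$-periodic band matrices, up to finite matrices. Approximating the remaining compact operators by finite matrices gives (iii).

(iii)$\Rightarrow$(i). The approximating matrices have a band basis over $\Nb$, hence one over $\Zb$ by Proposition \ref{PClass}.
\end{proof}

\section{On operators with a band basis}\label{SMain}
We now ask for a single basis which works for all accuracies. This is a strictly stronger requirement.

\begin{ex}\label{EWire}
Let $V$ be the shift on $l^2(\Nb)$, $P_0=I-VV^*$, and $K$ a weighted shift with nonzero weights tending to zero. The operators $V\otimes P_0$ and $I\otimes K$ give
\[\Af=\Tc\otimes\Kc+\Cb I,\qquad\Bf=C(\Tb)\otimes\Kc+\Cb1.\]
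Here $\Af$ is nuclear and $\Bf$ is AF-embeddable, so the two operators are norm limits of band matrices. We shall see after Corollary \ref{CCriteria} that they have no common band basis over $\Zb$.
\end{ex}

\begin{thm}\label{TMain}
For a separable $C^*$-algebra $\Af\subset\Lc(H)$ containing $I$ and $\Kc$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Af$ has a band basis over $\Zb$.
\item[(ii)] There is a unital homomorphism $\tau:\Bf\to\Cc(H)$ such that $\tau(\Bf)$ embeds into a simple unital AF-algebra and $\{b\oplus\tau(b):b\in\Bf\}$ lies in an AF-subalgebra of $\Cc(H\oplus H)$.
\item[(iii)] $\Af$ is exact and
\[[\Af]=\phi^*y+q^*z,\qquad y\in K^1(D),\quad z\in K^1(B_0),\]
where $\phi$ is a unital embedding of $\Bf$ into an AF-algebra $D$, and $q$ is a homomorphism of $\Bf$ onto a unital subalgebra $B_0$ of a simple unital AF-algebra.
\end{enumerate}
\end{thm}

The proof rests on three propositions. They treat in turn the classes with index zero, all classes of certain A$\Tb$-algebras, and finally the class $z$ in (iii), for which no UCT is available.

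\begin{prop}\label{PZero}
Let $C$ be unital and AF-embeddable, satisfy the UCT and have torsion-free $K_0(C)$. If $x\in K^1(C)$ and $\ind x=0$, then $x=\phi^*y$ for a unital embedding $\phi$ of $C$ into an AF-algebra $D$ and some $y\in K^1(D)$. In particular $x\in\Ec(C)$.
\end{prop}
\begin{proof}
The group $\Qb\oplus K_0(C)$, strictly ordered by its first coordinate, is a simple dimension group. By the Effros--Handelman--Shen theorem it is $K_0(F)$ for a unital AF-algebra $F$. By (E6) some $\kappa\in KK(C,F)$ induces the inclusion of the second summand. Now $x\in\Ext(K_0(C),\Zb)$, and $\Ext(K_0(F),\Zb)$ maps onto this group. Naturality in (E6) gives $y_0\in K^1(F)$ with $x=\kappa\otimes y_0$.

Embed $C$ unitally into an AF-algebra $M$, let $\gamma$ be an ample representation of $M$, and put $\Gamma=\gamma\oplus0$. By (E4), $\kappa=[\rho,\Gamma|_C]$ for some $\rho$. This $\rho$ embeds $C$ into the AF-algebra $F\otimes\Kc+\Gamma(M)$, and $x=\rho^*(\nu\otimes y_0)$ by \eqref{ENu}. Take for $D$ the corner determined by $\rho(1)$. The last assertion follows from Proposition \ref{PAF}.
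\end{proof}

\begin{prop}\label{PAT}
If $C$ is a unital A$\Tb$-algebra of real rank zero with a faithful tracial state $\tr$, then $\Ec(C)=K^1(C)$.
\end{prop}
\begin{proof}
By (A3) there is a Cantor minimal system whose crossed product $Z$ has $K_0(Z)=\Qb+\tr_*K_0(C)\subset\Rb$. Evaluation along an orbit represents $Z$ in $\BDO(\Zb)$, with the canonical unitary acting as the bilateral shift. Compression to $l^2(\Nb)$ gives a class $t\in\Ec(Z)$ for which $\ind t:K_1(Z)\to\Zb$ is an isomorphism.

Let $x\in K^1(C)$. Since $\tr$ is faithful, (A2) provides a unital embedding $\psi:C\to Z$ which induces $\tr_*$ on $K_0$ and $(\ind t)^{-1}\circ\ind x$ on $K_1$. By (A4), $C$ is AF-embeddable. As $\ind(x-\psi^*t)=0$, Proposition \ref{PZero} gives $x-\psi^*t\in\Ec(C)$. Adding $\psi^*t$ yields $x\in\Ec(C)$.
\end{proof}

In the next proof, Proposition \ref{PToep} first moves the given class to an A$\Tb$-algebra. That algebra has no faithful tracial state, just like $\Bf$ in Example \ref{EWire}. The essential step is to lift the map to an A$\Tb$-algebra which has one.

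\begin{prop}\label{PSimple}
If $B$ is a unital $C^*$-subalgebra of a simple unital AF-algebra $D$, then $\Ec(B)=K^1(B)$.
\end{prop}
\begin{proof}
Replacing $D$ by $D\otimes\Uc$, we may assume $D\cong D\otimes\Uc$. Fix $x\in K^1(B)$ and an ample representation $\gamma$ of $D$, and take $\rho$ from Proposition \ref{PToep} with $F=\Cb$. Double the pair $(\rho,\gamma)$, keeping the notation.

\emph{Step 1: An A$\Tb$-algebra which carries $x$.}
Let $W\subset\BDO(\Zb)$ be the closure of the band operators whose diagonals are periodic, with a power of $2$ as period. This is a Bunce--Deddens algebra, hence an A$\Tb$-algebra of real rank zero with $K_0(W)=\Zb[1/2]$. It contains $C(\Tb)$ as the algebra of Laurent operators. Thus $\rho$ takes values in the split extension
\[B':=W\otimes\Kc+\gamma(D),\]
which is an A$\Tb$-algebra of real rank zero by (A1). The projection of $l^2(\Zb)\otimes H$ onto $l^2(\Nb)\otimes H$ commutes with $B'$ modulo compact operators. Compression therefore defines a class $x'\in K^1(B')$, and $\rho^*x'=[T\rho]=x$.

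By (A2) we may regard $W$ as a unital subalgebra of $\Uc$, so that
\[B'\subset D':=\Uc\otimes\Kc+\gamma(D).\]
The class of $(\rho,\gamma|_B)$ in $KK(B,\Uc)$ factors through $KK(C_0(\Tb\setminus\{1\}),\Uc)=K_1(\Uc)=0$, and the same held before doubling. Hence (E5) gives unitaries $u_n\in D'$ with
\begin{equation}\label{EUnitaries}
u_n\rho(b)u_n^*\to\gamma(b)\quad\text{for all }b\in B.
\end{equation}

\emph{Step 2: Local embeddings of $D'$ into $D$.}
Write $D=\overline{\bigcup D_n}$ with increasing finite-dimensional unital subalgebras, and choose increasing nonzero finite rank projections $R_n\to I$ such that $R_n$ commutes with $\gamma(D_n)$. The algebras
\[D_n':=\Uc\otimes\Lc(R_nH)+\gamma(D_n)=\big(\Uc\otimes\Lc(R_nH)\big)\oplus(I-R_n)\gamma(D_n)\]
increase and have dense union in $D'$. The second summand is isomorphic to $D_n$, since $\gamma$ is ample. We claim that there are unital embeddings
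\begin{equation}\label{ETheta}
\theta_n:D_n'\to D\quad\text{with}\quad\theta_n(\gamma(d))=d\text{ for all }d\in D_n.
\end{equation}
Let $e^{(j)}_{kl}$ be matrix units for the simple summands of $D_n$, and let $m_j$ be the multiplicity of the $j$th summand in $R_nH$. Since $D$ is simple and $D\cong D\otimes\Uc$, there is a nonzero projection $f\in D$ such that each $e^{(j)}_{11}$ majorizes $m_j+1$ mutually orthogonal projections equivalent to $f$. Let $g_j$ be the sum of $m_j$ of them, and put
\[p=\sum_{j,k}e^{(j)}_{k1}g_je^{(j)}_{1k}.\]
This projection commutes with $D_n$, and $d\mapsto(1-p)d$ is injective on $D_n$. Moreover, there is an isomorphism $fDf\otimes\Lc(R_nH)\to pDp$ which maps $f\otimes R_n\gamma(d)$ to $pd$. The corner $fDf$ contains a unital copy of $\Uc$. This defines $\theta_n$ on the first summand of $D_n'$. On the second we put $\theta_n((I-R_n)\gamma(d))=(1-p)d$, and \eqref{ETheta} follows.

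\emph{Step 3: The lifting.}
After perturbing the $u_n$ and passing to a subsequence of $(D_n,R_n)$, we may assume $u_n\in D_n'$. For $a\in D'$ choose $a_n\in D_n'$ with $a_n\to a$, and set
\[\Theta(a):=\big(\theta_n(u_na_nu_n^*)\big)_n+c_0(\Nb,D).\]
As the $\theta_n$ are isometric, $\Theta$ is a well-defined unital embedding of $D'$ into $l^\infty(\Nb,D)/c_0(\Nb,D)$. By \eqref{EUnitaries} and \eqref{ETheta}, $\Theta(\rho(b))$ is the coset of the constant sequence $(b,b,\ldots)$. Let $C\subset l^\infty(\Nb,D)$ be the preimage of $\Theta(B')$. We get an exact sequence
\[0\to c_0(\Nb,D)\to C\xrightarrow{\ \pi\ }B'\to0,\]
and $\iota(b):=(b,b,\ldots)$ defines a unital homomorphism $\iota:B\to C$ with $\pi\iota=\rho$.

The ideal $c_0(\Nb,D)$ is AF, so its $K_1$-group is zero. Its $K_0$-group injects into $K_0(C)$, because the coordinate evaluations extend to $C$. Thus both boundary maps vanish, and $C$ is an A$\Tb$-algebra of real rank zero by (A1). If $\tr$ is a tracial state of the simple algebra $D$, then $(d_n)\mapsto\sum_{n\geq0}2^{-n-1}\tr(d_n)$ is a faithful tracial state of $C$. Proposition \ref{PAT} gives $\pi^*x'\in\Ec(C)$, and therefore $x=\iota^*\pi^*x'\in\Ec(B)$.
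\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}]
(i)$\Rightarrow$(ii). By Proposition \ref{PClass} we may assume $\Af\subset\BDO(\Nb)$. It suffices to construct $\tau$ on the algebra $C=C(\Omega)\rtimes\Zb\supset\Bf$ of Proposition \ref{PCorona}. Let $Y\subset\Omega$ be a minimal nonempty closed invariant set. An invariant probability measure on $Y$ has full support, so the quotient $Z=C(Y)\rtimes\Zb$ has a faithful tracial state. By (A5) it embeds into a simple unital AF-algebra.

Represent $Z$ on $l^2(\Zb)$ along an orbit and compress to the \emph{negative} half line. This embeds $Z$ into the Calkin algebra: if $Y$ is infinite, then $Z$ is simple, and if $Y$ is finite, we obtain the usual block Toeplitz extension. Let $\tau$ be the resulting homomorphism on $C$. The index of $u$ is $-1$, that of $\tau(u)$ is $1$, and $[u]$ generates $K_1(C)$. So $\ind[\mathrm{id}\oplus\tau]=0$, and Proposition \ref{PZero} gives $[\mathrm{id}\oplus\tau]=\phi^*y$ with $\phi:C\to D$. Represent $y$ by an injective unital extension $\tau_D$ of the AF-algebra $D$. By (E3), $\mathrm{id}\oplus\tau$ is conjugate to $\tau_D\phi$. Hence its range lies in a copy of $D$.

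(ii)$\Rightarrow$(iii). Let $D$ be the AF-subalgebra in (ii), $\phi=\mathrm{id}\oplus\tau$ and $B_0=\tau(\Bf)$. Let $\widetilde D$ and $\Af_0$ be the preimages of $D$ and $B_0$ in the bounded operators. The operators $a\oplus s$ with $a\in\Af$ and $s+\Kc=\tau(a+\Kc)$ form a subalgebra of the AF-algebra $\widetilde D$. This subalgebra is exact, and so are its quotients $\Af$ and $\Af_0$. Now $[\Af]+\tau^*[\Af_0]=\phi^*[\widetilde D]$, which is (iii) with $q=\tau$ and $z=-[\Af_0]$.

(iii)$\Rightarrow$(i). By Proposition \ref{PAF}, $\phi^*y$ is the class of an injective unital homomorphism $\Bf\to\BDO(\Nb)/\Kc$. By Proposition \ref{PSimple}, $q^*z\in\Ec(\Bf)$. The direct sum of the two homomorphisms is injective and has class $[\Af]$, so Proposition \ref{PClass} applies.
\end{proof}

\begin{cor}\label{CCriteria}
Let $\Af$ be exact.
\begin{enumerate}
\item[(a)] If $[\Af]=0$, then $\Af$ has a band basis over $\Zb$ if and only if $\Bf$ is AF-embeddable.
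\item[(b)] If $\Bf$ embeds into a simple unital AF-algebra, then $\Af$ has a band basis over $\Zb$.
\item[(c)] Let $\Bf$ be nuclear with torsion-free $K_0(\Bf)$, and let $J$ be the ideal of all $b$ such that $\tr(b^*b)=0$ for every tracial state $\tr$. Suppose that $\Bf$ and $\Bf/J$ satisfy the UCT. Then $\Af$ has a band basis over $\Zb$ if and only if $\Bf$ is AF-embeddable and $\ind[\Af]$ is the composition of $K_1(\Bf)\to K_1(\Bf/J)$ with a homomorphism $K_1(\Bf/J)\to\Zb$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows from Theorem \ref{TMain} and Propositions \ref{PAF} and \ref{PClass}. For (b) take $q=\mathrm{id}$ and $y=0$ in (iii).

For (c), assume first that (iii) holds. Then $\ind y=0$ since $K_1(D)=0$, and $q$ vanishes on $J$ since $B_0$ has a faithful tracial state. This gives the factorization. Conversely, if $\Bf$ is AF-embeddable, then $\Bf/J\neq0$, and by separability $\Bf/J$ has a faithful tracial state. By (A5) we may take $B_0=\Bf/J$. The assumed factorization and (E6) give $z\in K^1(B_0)$ with $\ind([\Af]-q^*z)=0$. Proposition \ref{PZero} now yields (iii).
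\end{proof}

In Example \ref{EWire} we have $\Bf/J=\Cb$, while $V\otimes P_0+I\otimes(I-P_0)$ has index $-1$. So (c) excludes a band basis over $\Zb$.

If $\Bf$ is nuclear, then so is $\Af$. Hence (b) and (A5) apply whenever $\Bf$ is commutative, or consists of the continuous sections of a bundle of matrix algebras. This covers every countable family of essentially normal operators which commute modulo $\Kc$. It also covers the algebra of all classical pseudodifferential operators of order zero on the $L^2$-sections of a vector bundle over a closed manifold.

\begin{rem}
Part (a) needs only the theorems of Pimsner and Voiculescu, and it shows that AF-embeddability cannot be avoided in the criterion. Comparing it with Theorem \ref{TLimit} leads to the question of Blackadar and Kirchberg whether separable exact quasidiagonal algebras are AF-embeddable; see the survey \cite{Sch2}.
\end{rem}

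\section{Semi-Fredholm operators and band bases in higher dimensions}\label{SHigher}
For $N>1$ there are semi-Fredholm band operators which are not Fredholm \cite[Example 4.1]{Se}. In that example the defect sits on a line in $\Zb^2$. We show that the defect always has codimension at least one, by applying the comparison with finite matrices from \cite{Se} in every cube.

\begin{defn}
Let $Q(x,r)$ be the cube in $\Zb^N$ with centre $x$ and radius $r$, and let $0\leq k\leq N$. A set $S\subset\Zb^N$ is \emph{$k$-thin} if there is a constant $C$ such that $\#(S\cap Q(x,r))\leq Cr^k$ for all $x$ and all $r\geq1$. Let $\Ic_k$ be the closure of the set of band operators $a$ with $a=\chi_Sa\chi_S$ for some $k$-thin set $S$.
\end{defn}
Finite unions and bounded neighbourhoods of $k$-thin sets are $k$-thin. So we have a chain of ideals
\[\Kc=\Ic_0\subset\Ic_1\subset\ldots\subset\Ic_N=\BDO(\Zb^N).\]
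Recall that a $C^*$-algebra is stably finite if every left invertible square matrix over its unitization is invertible. This property passes to subalgebras.

\begin{thm}\label{TThin}
The algebras $\Ic_k/\Ic_{k-1}$, $1\leq k\leq N$, are stably finite. In particular, every semi-Fredholm band-dominated operator on $l^2(\Zb^N,\Cb^d)$ is invertible modulo $M_d(\Ic_{N-1})$.
\end{thm}
\begin{proof}
Let $a\in I+M_d(\Ic_k)$ be left invertible modulo $M_d(\Ic_{k-1})$. It suffices to show that such an $a$ is also right invertible modulo this ideal. The left invertible, non-invertible elements of a Banach algebra form an open set. So we may assume $a=I+a_0$, where $a_0=\chi_Sa_0\chi_S$ has band width at most $w\geq1$ and $S$ is $k$-thin. If $ba=I+f$ with $f\in M_d(\Ic_{k-1})$, choose a $(k-1)$-thin set $S'$ with $\|f(I-\chi_{S'})\|\leq1/2$. Then there is $c>0$ with
\begin{equation}\label{EBelow}
\|a\xi\|\geq c\|\xi\|\quad\text{for all $\xi$ vanishing on $S'$.}
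\end{equation}

We use the localization of lower norms from \cite[Proposition 6]{LiSe}. It provides an integer $R$ such that, for every $G\subset\Zb^N$, the infimum of $\|a^*\xi\|$ over the unit vectors supported in $G$ grows by at most $c/4$ when only supports of diameter at most $R$ are admitted. Let $Z$ be the union of the supports of all unit vectors $\xi$ with $\|a^*\xi\|<c/2$ whose support has diameter at most $R$. Then $\|a^*\xi\|\geq\frac c4\|\xi\|$ for all $\xi$ vanishing on $Z$. It follows that $aa^*+\chi_Z$ is invertible. So we only have to prove that $Z$ is $(k-1)$-thin.

Fix $x$ and an integer $r\geq1$. The constants $C_i$ below do not depend on them. Choose $m\geq\#(Z\cap Q(x,r))/C_1$ points of $Z\cap Q(x,r)$ with mutual distances greater than $2R+2w$. For each of them take a vector as in the definition of $Z$ whose support contains it. These vectors have disjoint supports, and so do their images under $a^*$. They span an $m$-dimensional space $L$ of vectors supported in $Q(x,r+R)$, and $\|a^*|_L\|\leq c/2$.

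Consider the shells $\Sigma_s=Q(x,s)\setminus Q(x,s-w)$ for the integers $s$ between $r+R$ and $2(r+R)$. Each point lies in at most $w$ of them. Since $S$ is $k$-thin, one shell satisfies $\#(S\cap\Sigma_s)\leq C_2r^{k-1}$. Let $a_s$ be the compression of $a$ to $Q(x,s)$. If $\xi$ is supported in this cube and vanishes on $S'\cup(S\cap\Sigma_s)$, then $a_s\xi=a\xi$ and \eqref{EBelow} applies. Hence the square matrix $a_s$ has at most $C_3r^{k-1}$ singular values below $c$. The matrix $a_s^*$ has the same singular values, and $\|a_s^*|_L\|\leq c/2$. Thus $m\leq C_3r^{k-1}$, as required.

The last assertion is the case $k=N$, applied to the operator or to its adjoint.
\end{proof}

By a \emph{series of length $N$} in a $C^*$-algebra $B$ we mean a chain of ideals $0=J_0\subset J_1\subset\ldots\subset J_N=B$. Its factors are the algebras $J_k/J_{k-1}$.

\begin{thm}\label{THigher}
\begin{enumerate}
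\item[(a)] If $\Af$ has a band basis over $\Zb^N$, then $\Af$ is exact and $\Bf$ has a series of length $N$ with stably finite factors.
\item[(b)] Suppose that $\Af$ is exact and that $\Bf$ has a series of length $N$ with AF-embeddable factors. Then $\Af$ has a band basis over $\Zb^{N+1}$. If $[\Af]=0$, it has one over $\Zb^N$.
\end{enumerate}
\end{thm}
\begin{proof}
For (a) take $J_k=(\Af\cap\Ic_k)/\Kc$ and use Theorem \ref{TThin}.

For (b) we show by induction that a separable unital exact algebra $B$ with such a series embeds unitally into $D\otimes\Tc^{\otimes(N-1)}$ for some unital AF-algebra $D$. This is clear if $J_1=B$. Otherwise let $q:B\to B/J_1\subset M:=D\otimes\Tc^{\otimes(N-2)}$ be given by the induction hypothesis. Let $\gamma=\gamma_D\otimes\mathrm{id}$, where $\gamma_D$ is an ample representation of $D$ of infinite multiplicity. Then $\gamma$ is an ample representation of $M$, and $\gamma\oplus\gamma\cong\gamma$.

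Embed $J_1$ into a unital AF-algebra $F$. The algebra $B$ acts unitally on the Hilbert $F$-module $\overline{J_1F}$, and $J_1$ acts faithfully by compact operators. The direct sum $\lambda$ of this action and $\gamma q$ is therefore a faithful unital representation of $B$ on $\overline{J_1F}\oplus H_F\cong H_F$. By (E1) it induces a liftable extension of $B/J_1$. Apply Proposition \ref{PToep} to the class of this extension, double the resulting pair, and use (E3). We get an operator $w$, unitary modulo compact operators, with
\[w\lambda(B)w^*\subset M':=\Tc\otimes F\otimes\Kc+\gamma(M).\]
For a projection $e\in F\otimes\Kc$, the operator $V\otimes e+I\otimes(I-e)\in M'$ has index $-[e]\in K_0(F)$. Multiplying $w$ by such operators and their adjoints, we make its index zero. It is then a compact perturbation of a unitary \cite{Mi}. Since $M'$ contains the compact operators on $l^2(\Nb)\otimes H_F$, it follows that $B$ embeds unitally into $M'$. Finally, $\Tc^{\otimes(N-2)}$ contains the compact operators on $l^2(\Nb^{N-2})$, so
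\[M'\subset\Tc\otimes\big(F\otimes\Kc+\gamma_D(D)\big)\otimes\Tc^{\otimes(N-2)}.\]
The middle factor is AF, which completes the induction.

By Proposition \ref{PAF}, $D\otimes\Tc^{\otimes(N-1)}$ has an ample representation with range in $\BDO(\Nb^N)$. So $\Bf$ has such a representation $\gamma$. If $[\Af]=0$, apply Proposition \ref{PClass} to the extension induced by $\gamma$. In general, Proposition \ref{PToep} represents $[\Af]$ by operators $T(\rho(b))\in\Tc\otimes\Kc+\gamma(\Bf)\subset\BDO(\Nb^{N+1})$, and Proposition \ref{PClass} applies again.
\end{proof}

Example \ref{EWire} shows that the additional dimension in (b) is needed already for $N=1$. Our last example shows that every dimension contributes new operators.

\begin{ex}
The coordinate shifts $V_1,\ldots,V_{N+1}$ on $l^2(\Nb^{N+1})$ have a band basis over $\Zb^{N+1}$, but none over $\Zb^N$. Indeed, suppose that $\Bf$ has a series $(J_k)$ as in Theorem \ref{THigher}(a). Put $p_0=I$ and $p_k=(I-V_1V_1^*)\cdots(I-V_kV_k^*)$. The operator $v=V_{k+1}p_k$ satisfies $v^*v=p_k$ and $vv^*=p_k-p_{k+1}$. If $k<N$ and the coset of $p_k$ lies in $J_{N-k}$, stable finiteness forces the coset of $p_{k+1}$ into $J_{N-k-1}$. By induction $p_N$ is compact, although it is a projection of infinite rank. The same argument shows that two isometries with orthogonal ranges have no common band basis over any $\Zb^N$.
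\end{ex}

\end{document}
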